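\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}

\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\rems}{\noindent{\bf Remarks: }}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hoch}{\mathit{Hoch}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\La}{\Lambda}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\gr}{\mathrm{gr}}

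\title{On the failure of derived invariance of\\ cohomology theories for coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that none of the theories $\Hoch^*$, $H^*$ and $\HC^*$ is an
invariant of the derived category of a positively graded differential
coalgebra. Over every field we construct two finite dimensional connected
differential coalgebras, concentrated in degrees $0$ and $1$, whose
unbounded derived categories are equivalent as linear triangulated
categories, although the three theories all differ in degree $2$. The
equivalence restricts to left bounded complexes, and it cannot be replaced
by a derived cotensor product. Dually, Rickard's theorem and the derived
invariance of Hochschild and cyclic homology fail for finite dimensional
local differential algebras with two nonzero components.
\end{abstract}

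\tableofcontents

\section*{Introduction}

A coalgebra over a field $k$ has two cohomology theories of Hochschild
type, $\Hoch^*$ and $H^*$, due to Doi \cite{doi}, and a cyclic theory
$\HC^*$, due to Farinati and Solotar \cite{fs}. In \cite{far}, Farinati
extends them to positively graded differential coalgebras, and he puts
forward the principle that they should depend only on the derived category.
He proves this for $\Hoch^*$ and $H^*$ when the equivalence comes from a
derived Morita context, and for $\HC^*$ when it comes from a
quasi-isomorphism. With usual coalgebras in mind, he also asks whether an
arbitrary triangle equivalence $\cD^+(C)\cong\cD^+(D)$ can be replaced by a
derived cotensor product. The model is Rickard's theorem
\cite{ric1,ric2}, which implies that usual $k$-algebras with $k$-linearly
equivalent derived categories have the same Hochschild and cyclic
(co)homology \cite{ric2,kel2}.

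We prove that the principle fails, and that the question has a negative
answer, as soon as the coalgebras may have a component in degree one. The
precise statements are Theorem \ref{main} and Corollary \ref{nocotensor}.
The field is arbitrary and the coalgebras are finite dimensional and
connected. The equivalence is $k$-linear, it is defined on all differential
graded comodules, and it does not change their cohomology. Among finite
dimensional coalgebras the range of degrees is optimal, by Rickard's
theorem. If more degrees are allowed, the equivalence can be made to respect
any prescribed finite number of levels of higher homotopies.

\medskip

It is known that a triangulated category may come from inequivalent
differential graded (D.G.) categories, although this does not happen for
derived categories of abelian categories \cite{cns}. Examples over
$\mathbb Z$ are due to Schlichting \cite{sch} and to Dugger and Shipley
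\cite{ds}. Examples over a field were found by Rizzardo and Van den Bergh
\cite{rv}. The work closest to ours is that of Rizzardo, Symons and Van den
Bergh \cite{rsv}, who obtain examples with a $t$-structure in characteristic
zero. The algebras of \cite{rv,rsv} are built from transcendental extensions
of $k$, so they are not dual to finite dimensional coalgebras. The general
comparison theorems for modules in \cite{rsv}, and in the proof of Franke's
conjecture by Patchkoria and Pstr\c{a}gowski \cite{pp}, assume that the
cohomology algebra has finite global dimension. This fails for every finite
dimensional local algebra that is not a division algebra.

We use three ideas from earlier work. The first goes back to Bousfield
\cite{bou} and Franke \cite{fra}: a homotopy category cannot see
obstructions lying in degrees well above a global dimension. Our weighted
complexes are an elementary substitute for the categories used in \cite{pp}
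to exploit this. The second is Lowen's description \cite{low} of a
Hochschild class as the obstruction to deforming complexes. The third is the
use by Rizzardo, Van den Bergh and Neeman \cite{rvn} of the Hochschild class
of degree $2n$ on a smooth projective variety of dimension $n$. On
$\mathbb P^3$ this class has degree $6$, while the global dimension is $3$.
Beilinson's equivalence turns it into a class of degree $3$ on a finite
dimensional algebra, and this class is the Postnikov invariant of our
example. In this borderline case no higher homotopies are preserved, so the
compatibility with distinguished triangles needs a separate argument
(Lemma \ref{triangles}).

\medskip

The paper is organized as follows. Section 1 passes from coalgebras to
their dual algebras and states the main theorem. In Section 2 we attach a
triangulated category to a natural cocycle on complexes, and we prove that
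it does not depend on the cocycle when the degree is large enough (Theorem
\ref{invisible}). Section 3 applies this to projective space and constructs
the two coalgebras. In Section 4 we compare their cohomology and complete
the proof of Theorem \ref{main}. Section 5 deals with derived cotensor
products.

\medskip

The field $k$ is arbitrary, and all categories and functors are $k$-linear.
Differentials have degree $+1$. The cohomology of a complex is written
$\rH^i$, to distinguish it from Doi's theory, which we write $H^*(C,C)$.

\section{Finite dimensional differential graded coalgebras}

\subsection{The dual algebra}

Let $C$ be a finite dimensional differential coalgebra which is positively
graded, that is, $C^i=0$ for $i<0$. Its graded dual $A=C^*$ is a D.G.
algebra with $A^i=0$ for $i>0$. The category of D.G. left $C$-comodules is
the category of D.G. right $A$-modules. Hence $\cD(C)=\cD(A)$, and
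$\cD^+(C)$ consists of the modules whose cohomology is bounded below. We
call $C$ {\bf connected} if $A$ has a nilpotent D.G. ideal of codimension
one.

The complexes defining $\Hoch^*(C)$ and $\HC^*(C)$ in \cite[Section 5]{far}
are the duals of the Hochschild complex and of the total complex of the
cyclic bicomplex of $A$. Also $H^j(C,C)=\Hom_{\cD(C^e)}(C,C[j])$ by
definition, and $\RHom_{A^e}(A^*,A^*)\cong\RHom_{A^e}(A,A)$. Therefore
\begin{equation}\label{dual}
\begin{gathered}
\Hoch^j(C)\cong\HH_j(A)^*,\qquad \HC^j(C)\cong\HC_j(A)^*,\\
H^j(C,C)\cong\HH^j(A,A).
\end{gathered}
\end{equation}
The standard complexes are finite dimensional in each degree, because $A$ is
finite dimensional and lies in degrees $\le0$. So all these spaces are
finite dimensional.

\subsection{The main theorem}

For $s\ge1$, the {\bf $s$-truncation} of a D.G. category is obtained by
applying $\tau_{\ge1-s}\tau_{\le0}$ to its complexes of morphisms. The
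$1$-truncation is the homotopy category $\rH^0$.

\begin{teo}\label{main}
Let $k$ be a field and $s\ge1$. There exist finite dimensional connected
differential coalgebras $C$ and $D$, concentrated in degrees $0,\dots,s$,
with the following properties.
\begin{enumerate}
\item $D$ is the graded coalgebra $\rH^*(C)$, with zero differential.
\item There is a $k$-linear equivalence of triangulated categories
$F:\cD(C)\to\cD(D)$ with natural isomorphisms $\rH^i(FY)\cong\rH^i(Y)$. In
particular $F$ restricts to $\cD^+$, $\cD^-$ and $\cD^b$. It is induced by a
chain of quasi-equivalences between the $s$-truncations of the D.G. derived
categories.
\item The following inequalities hold:
$$\begin{array}{rcll}
\dim H^j(C,C)&<&\dim H^j(D,D)&\hbox{ for } j=1,\,2,\\[2pt]
\dim\Hoch^j(C)&<&\dim\Hoch^j(D)&\hbox{ for } j=s+1,\,s+2,\,s+3,\\[2pt]
\dim\HC^j(C)&<&\dim\HC^j(D)&\hbox{ for } j=s+1,\,s+2.
\end{array}$$
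\end{enumerate}
\end{teo}

For $s=1$ the three theories differ in degree $2$. The proof is completed at
the end of Section 4.

\section{A triangulated category associated to a natural cocycle}

\subsection{The categories $\cI_z$}

In this section $\cA$ is a locally noetherian Grothendieck category in which
every object has injective dimension at most $n$. Let $\cI$ be the D.G.
category of all complexes of injective objects; it is closed under direct
sums. For complexes, $\Hom$ denotes the complex of graded maps, with
differential $\partial$.

An acyclic object of $\cI$ has injective cocycles, so it is contractible.
Every complex has a homotopically injective resolution with injective
components \cite{ser}. It follows that all objects of $\cI$ are
homotopically injective and that $\rH^0\cI=\cD(\cA)$.

Let $\Theta$ be a bounded complex of linear functors from the injective
objects to $\cA$, commuting with direct sums. Taking total complexes, we
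regard $\Theta$ as a D.G. functor from $\cI$ to complexes over $\cA$. A
{\bf natural cocycle} is a family $z_E\in\Hom^2(\Theta E,E)$, for $E\in\cI$,
such that $\partial z_E=0$ and $fz_E=z_{E'}\Theta(f)$ for every graded map
$f:E\to E'$.

\begin{defi}
The objects of the D.G. category $\cI_z$ are the pairs $(E,h)$ with
$E\in\cI$, $h\in\Hom^1(\Theta E,E)$ and $\partial h=z_E$. The morphisms from
$(E,h)$ to $(E',h')$ form the graded space
$\Hom(E,E')\oplus\Hom(\Theta E,E')$, with
\begin{align*}
(f',\varphi')(f,\varphi)&=\big(f'f,\ f'\varphi+\varphi'\Theta(f)\big),\\
d(f,\varphi)&=\big(\partial f,\ \partial\varphi+h'\Theta(f)-(-1)^{|f|}fh\big).
\end{align*}
We write $\cI_0$ for the category attached to the same $\Theta$ and to $z=0$.
\end{defi}

One has $d^2(f,\varphi)=(0,z_{E'}\Theta(f)-fz_E)=0$, and the Leibniz rule is
immediate.

The category $\cI_z$ has direct sums, shifts and cones. Sums are formed
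componentwise. If $\sigma:E\to E[1]$ is the canonical closed map of degree
$-1$, the shift of $(E,h)$ is $(E[1],h^+)$ with
$h^+=-\sigma h\,\Theta(\sigma^{-1})$. The cone of a closed morphism
$(f,\varphi)$ of degree $0$ is the usual cone $E[1]\oplus E'$ of $f$, together
with
\begin{equation}\label{cone}
\begin{pmatrix}h^+&0\\ \varphi\,\Theta(\sigma^{-1})&h'\end{pmatrix}.
\end{equation}
The boundary of this matrix is $z$, because its lower left entry is the
second component of $d\big((f,\varphi)(\sigma^{-1},0)\big)=0$. Thus
$\rH^0\cI_z$ is a triangulated category with coproducts.

The complex of morphisms is an extension of $\Hom(E,E')$ by
$\Hom(\Theta E,E')$. By the five lemma and Yoneda's lemma, a closed morphism
$(f,\varphi)$ of degree $0$ is invertible in $\rH^0\cI_z$ as soon as $f$ is a
quasi-isomorphism.

This section is devoted to the following result.

\begin{teo}\label{invisible}
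Suppose that $\Theta=\Theta_0\oplus\Theta_1$ and that $z$ vanishes on
$\Theta_1$. Suppose also that there is an integer $s\ge1$ such that, for
every bounded $E\in\cI$ and every $p$,
\begin{equation}\label{hyp}
\rH^i(E)=0\ \hbox{ for } i<p\quad\Longrightarrow\quad
\rH^i(\Theta_0E)=0\ \hbox{ for } i<p+n+s.
\end{equation}
Then there is a $k$-linear triangle equivalence
$\Xi:\rH^0\cI_0\to\rH^0\cI_z$ such that:
\begin{enumerate}
\item[(a)] $\Xi$ is induced by a chain of quasi-equivalences between the
$s$-truncations.
\item[(b)] If $(E,h)\in\cI_0$, if $\rH^1\Hom(\Theta_0E,E)=0$, and if
$h_0\in\Hom^1(\Theta_0E,E)$ satisfies $\partial h_0=z_E$, then
$\Xi(E,h)\cong(E,h+h_0)$.
\end{enumerate}
\end{teo}

Maps defined on $\Theta_0E$ are always extended by zero on $\Theta_1E$. To
prove the theorem we choose, for each $E$, a primitive of $z_E$ that respects
the canonical filtration of $E$, and we add it to $h$.

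\subsection{Weighted complexes}

\begin{defi}
A {\bf weighted complex} is a complex $E$ over $\cA$ together with a
decomposition $E=\bigoplus_{w\in\frac12\mathbb Z}E_w$ of its underlying graded
object, such that:
\begin{enumerate}
\item $d(E_w)\subset\bigoplus_{v\le w}E_v$;
\item there is a constant $\ell$ with $E_w^p=0$ whenever $|p-w|>\ell$.
\end{enumerate}
We write $\gr_wE$ for the bounded complex $E_w$ with the diagonal component
of $d$. We say that $E$ has {\bf type} $[a,b]$ if $\rH^p(\gr_wE)=0$ unless
$a\le p-w\le b$. We call $E$ {\bf standard} if its weights are integers and
it has type $[0,0]$.
\end{defi}

Weights that are not integers will be needed only in Lemma \ref{triangles}.

\begin{lem}\label{standard}
Every $E\in\cI$ is homotopy equivalent to a standard weighted complex of
injectives.
\end{lem}

\dem Choose injective resolutions $B^{p,\bullet}$ of the coboundaries and
$K^{p,\bullet}$ of the cohomology of $E$ in degree $p$, all of length at most
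$n$. The associated Cartan--Eilenberg resolution has $p$-th column
$$B^{p,\bullet}\oplus K^{p,\bullet}\oplus B^{p+1,\bullet}.$$
Give weight $p$ to the first two summands and weight $p+1$ to the third. The
horizontal differential preserves weights and the vertical one does not
increase them. The part of weight $w$ of the total complex is
quasi-isomorphic to $\rH^w(E)[-w]$, so the total complex is standard. Since
the columns have bounded length, the map from $E$ to the total complex is a
quasi-isomorphism, and hence a homotopy equivalence. \fin

For weighted complexes $E$ and $E'$, let
$\Hom_{\le0}(E,E')\subset\Hom(E,E')$ be the subcomplex of maps that do not
increase weights.

\begin{lem}\label{estimate}
Let $E$ have type $[a,b]$, and let $E'$ be a weighted complex of injectives
of type $[a',b']$. Then:
\begin{enumerate}
\item $\rH^i\Hom_{\le0}(E,E')=0$ for $i>b'-a+n$;
\item $\rH^i\big(\Hom(E,E')/\Hom_{\le0}(E,E')\big)=0$ for $i\le a'-b$.
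\end{enumerate}
\end{lem}

\dem Filter $\Hom(E,E')$ by the amount $t$ by which a map may increase
weights. The filtration is finite in each degree, by the second condition in
the definition. Its subquotients are
$$\prod_w\Hom(\gr_wE,\gr_{w+t}E').$$
The cohomology of each factor is built from subquotients of the groups
$\Ext^j(\rH^p\gr_wE,\rH^{p'}\gr_{w+t}E')$, with $0\le j\le n$, placed in degree
$j+p'-p$. So it lies in degrees between $t+a'-b$ and $t+b'-a+n$. Take
$t\le0$ for the first assertion and $t>0$ for the second. \fin

If $E\in\cI$ is weighted, then so is $\Theta_0E$, with
$\gr_w\Theta_0E=\Theta_0\gr_wE$. The map $z_E$ preserves weights, because it is
natural with respect to the projections onto the $E_w$. If $E$ has type
$[a,b]$, then $\Theta_0E$ has type $[a+n+s,b'']$ for some $b''$, by
(\ref{hyp}). Hence, for $E'\in\cI$ of type $[a',b']$, Lemma \ref{estimate}
gives
\begin{equation}\label{vanish}
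\rH^i\Hom_{\le0}(\Theta_0E,E')=0\qquad\hbox{for } i>b'-a-s.
\end{equation}

\subsection{Comparison of $\cI_0$ and $\cI_z$}

We define a D.G. category $\cE$ that maps to both $\cI_0$ and $\cI_z$. An
object is a triple $(E,\nu,h)$, where $E\in\cI$ is a weighted complex and
$$\nu\in\Hom^1_{\le0}(\Theta_0E,E),\quad \partial\nu=z_E,\qquad
h\in\Hom^1(\Theta E,E),\quad \partial h=0.$$
A morphism from $(E,\nu,h)$ to $(E',\nu',h')$ is a triple
$$(f,\psi,\varphi)\in\Hom_{\le0}(E,E')\oplus\Hom_{\le0}(\Theta_0E,E')
\oplus\Hom(\Theta E,E').$$
The pair $(f,\psi)$ is composed and differentiated as a morphism
$(E,\nu)\to(E',\nu')$ of $\cI_z$, and the pair $(f,\varphi)$ as a morphism
$(E,h)\to(E',h')$ of $\cI_0$. There are two D.G. functors
$$\begin{array}{lll}
p_0:\cE\to\cI_0,&(E,\nu,h)\mapsto(E,h),&(f,\psi,\varphi)\mapsto(f,\varphi),\\[2pt]
p_z:\cE\to\cI_z,&(E,\nu,h)\mapsto(E,h+\nu),&(f,\psi,\varphi)\mapsto(f,\varphi+\psi).
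\end{array}$$
The category $\cE$ has shifts and cones: each summand keeps its weight, and
one applies the formula for $h^+$ and formula (\ref{cone}) separately to $\nu$
and to $h$. So $\rH^0\cE$ is triangulated. Both $p_0$ and $p_z$ commute with
shifts and cones, and therefore they induce triangle functors.

Let $\cS\subset\cE$ be the full subcategory of triples in which $E$ is
standard.

\begin{lem}\label{compare}
The functors $p_0$ and $p_z$ induce quasi-equivalences from the
$s$-truncation of $\cS$ to the $s$-truncations of $\cI_0$ and $\cI_z$.
\end{lem}

\dem On a complex of morphisms of $\cS$, each of the two functors factors
through the subcomplex
$$\Hom_{\le0}(E,E')\oplus\Hom(\Theta E,E')$$
of its target. The map onto this subcomplex is surjective, with kernel
isomorphic to $\Hom_{\le0}(\Theta_0E,E')$. By (\ref{vanish}) it is bijective on
$\rH^i$ for $i\ge1-s$. The inclusion of the subcomplex has cokernel
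$\Hom(E,E')/\Hom_{\le0}(E,E')$. By Lemma \ref{estimate} it is bijective on
$\rH^i$ for $i\le0$.

It remains to prove essential surjectivity. Let $(E,h)\in\cI_z$, and choose
a homotopy equivalence $u:E\to E'$ with $E'$ standard. By (\ref{vanish}) there
is $\nu\in\Hom^1_{\le0}(\Theta_0E',E')$ with $\partial\nu=z_{E'}$. The element
$uh-\nu\Theta(u)$ is closed and $\Theta(u)$ is a homotopy equivalence, so
$$uh-\nu\Theta(u)=h'\Theta(u)+\partial\varphi$$
for some closed $h'$ and some $\varphi$. Then $(u,\varphi)$ is a closed
morphism $(E,h)\to p_z(E',\nu,h')$, and it is invertible in $\rH^0\cI_z$. For
$(E,h)\in\cI_0$ the argument is the same, with $uh$ in place of
$uh-\nu\Theta(u)$. \fin

We define $\Xi:\rH^0\cI_0\to\rH^0\cI_z$ as a quasi-inverse of
$p_0:\rH^0\cS\to\rH^0\cI_0$ followed by $p_z$. It is a $k$-linear equivalence
and it satisfies (a).

To check (b), choose $(E',\nu,h')\in\cS$ and a closed morphism
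$(u,\varphi):(E,h)\to(E',h')$ with $u$ a homotopy equivalence. The element
$uh_0-\nu\Theta_0(u)$ of $\Hom^1(\Theta_0E,E')$ is closed, so by hypothesis it
equals $\partial\varphi'$ for some $\varphi'$. Then $(u,\varphi+\varphi')$ is a
closed morphism $(E,h+h_0)\to(E',h'+\nu)$, and it is invertible in
$\rH^0\cI_z$.

\subsection{Distinguished triangles}

The subcategory $\cS$ is closed neither under shifts nor under cones, so we
must still show that $\Xi$ is a triangle functor. For $Y\in\cS$, let
$\Sigma Y$ be the object $Y[1]$ with all its weights lowered by $1$. Then
$\Sigma Y\in\cS$, and $\Sigma$ is an endofunctor of $\cS$ with
$$p_0\circ\Sigma=[1]\circ p_0,\qquad p_z\circ\Sigma=[1]\circ p_z.$$
By Lemma \ref{compare}, we can transport the distinguished triangles of
$\rH^0\cI_0$ and of $\rH^0\cI_z$ to $(\rH^0\cS,\Sigma)$. We have to prove that
the two resulting triangulations coincide. A distinguished triangle is
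determined up to isomorphism by its first morphism, so the next lemma
completes the proof of Theorem \ref{invisible}.

\begin{lem}\label{triangles}
Every morphism $Y\to Y'$ of $\rH^0\cS$ extends to a diagram
$Y\to Y'\to Z\to\Sigma Y$ in $\rH^0\cS$ whose images under $p_0$ and $p_z$ are
both distinguished.
\end{lem}

\dem Form the cone $Z'=(E,\nu,h)$ in $\cE$. We get a distinguished triangle
\begin{equation}\label{tri}
Y\longrightarrow Y'\stackrel{g}{\longrightarrow}Z'
\stackrel{g'}{\longrightarrow}Y[1]
\end{equation}
in $\rH^0\cE$, in which $E$ has integer weights and type $[-1,0]$. We will
replace $Z'$ twice by an isomorphic object of $\rH^0\cE$, and then change its
weights.

\medskip

{\em Step 1.} For $a\in\mathbb Z$, let $I_a$ be an injective resolution of
$\rH^{a-1}(\gr_aE)$, placed in degrees $a-1,\dots,a-1+n$. As $a-1$ is the
lowest degree in which $\gr_aE$ can have cohomology, there is a chain map
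$I_a\to\gr_aE$ that is bijective on $\rH^{a-1}$. Let $U_a$ be the cone of the
identity of $I_a$, and let $U=\bigoplus_aU_a$, with $U_a$ in weight $a$. This
weighted complex has a contraction $\kappa$ preserving weights, so
$(U,\kappa z_U,0)$ is an object of $\cE$. Its complex of endomorphisms is
acyclic, so it is zero in $\rH^0\cE$.

The diagonal map $I_a\to\gr_aE\oplus U_a$ is split injective in each degree.
After adding $(U,\kappa z_U,0)$ to $Z'$, we may therefore assume that
$$E_a=I_a\oplus L_a$$
as graded objects, where $I_a$ is a subcomplex of $\gr_aE$ with cohomology
only in degree $a-1$, and the quotient complex $L_a$ has cohomology only in
degree $a$.

\medskip

{\em Step 2.} Consider three ways of weighting $E$:
\begin{center}
\begin{tabular}{c|ccc}
 &weight of $I_a$&weight of $L_a$&type\\ \hline
upper&$a$&$a$&$[-1,0]$\\
middle&$a-\frac12$&$a$&$[-\frac12,0]$\\
lower&$a-1$&$a$&$[0,0]$
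\end{tabular}
\end{center}
The upper weights are the given ones. The differential does not increase
middle weights, because it has no component from $I_a$ to $L_a$. The upper and
lower weights are obtained from the middle ones by rounding up and down. So a
map that does not increase middle weights increases neither upper nor lower
weights. The part of lower weight $a$ is an extension of $I_{a+1}$ by $L_a$,
and both have cohomology only in degree $a$. Thus $E$ is standard for the
lower weights.

Apply (\ref{vanish}) to the middle weights. Since $2>\frac12-s$, there is
$\nu'\in\Hom^1(\Theta_0E,E)$ with $\partial\nu'=z_E$ that does not increase
middle weights. Now apply (\ref{vanish}) to the upper weights. Since $1>1-s$,
we have $\nu-\nu'=\partial\psi$ for some $\psi$ that does not increase upper
weights. Then $(1,\psi,0)$ is a closed invertible morphism
$(E,\nu,h)\to(E,\nu',h)$ of $\cE$. So we may assume that $\nu=\nu'$.

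\medskip

{\em Step 3.} Let $Z$ be the triple $(E,\nu,h)$ with the lower weights. By
Step 2 it is an object of $\cS$. Choose closed morphisms representing $g$ and
$g'$ in (\ref{tri}). The lower weights do not exceed the upper ones, so $g$ is
also a closed morphism $Y'\to Z$. In passing from $Z'$ to $Z$ the weights drop
by at most $1$, and in passing from $Y[1]$ to $\Sigma Y$ they drop by exactly
$1$. So $g'$ is also a closed morphism $Z\to\Sigma Y$.

The functors $p_0$ and $p_z$ forget weights. Hence they send the diagram
$Y\to Y'\to Z\to\Sigma Y$ to the same triangles as (\ref{tri}), and these are
distinguished. \fin

\section{Projective space, a source of derived equivalences}

Fix $s\ge1$ and put $n=s+2$. In this section we construct the algebras dual
to $C$ and $D$, and we prove that their derived categories are equivalent.

\subsection{A natural cocycle on $\mathbb P^n$}

Let $X=\mathbb P^n_k$, let $\omega=\cO(-n-1)$, and let $\cA$ be the category of
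quasi-coherent sheaves on $X$. It is locally noetherian. Injectivity is a
local property on a noetherian scheme \cite[II.7]{har}, so every object of
$\cA$ has injective dimension at most $n$. Put
$$T=\cO\oplus\cO(1)\oplus\dots\oplus\cO(n),\qquad\La=\End(T),\qquad
\Gamma=\Hom(T,-).$$
By Beilinson's theorem \cite{bei}, $\RHom(T,-)$ and $-\ot^L_\La T$ are inverse
equivalences between $\cD(\cA)$ and $\cD(\La)$. The algebra $\La$ is finite
dimensional and $\La=ke_0\oplus\dots\oplus ke_n\oplus\mathfrak r$, where the
$e_i$ are orthogonal idempotents and $\mathfrak r$ is the radical. The quivers
of $\La$ and $\La^e$ have no oriented cycles, so both algebras have finite
global dimension. We write $\Hom_\La$ for maps of right modules.

The complex $\RHom(T,\omega^{-2}\ot T)$ has cohomology only in degree $0$. Let
$P_0$ be a finite resolution of the bimodule $\Hom(T,\omega^{-2}\ot T)$ by
finitely generated projective bimodules, shifted so that its cohomology lies
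in degree $2n-2$. The complex $\RHom(\omega^{-2}\ot T,T)$ has cohomology only in
degree $n$, because it involves only line bundles of degree at most $-n-2$. We
define finite dimensional bimodules
$$M=\Ext^n(\omega^{-2}\ot T,T),\qquad N=M^*.$$
Since $(2n-2)-n=s$, we have $\Hom_\La(P_0,\La)\cong M[s]$ in $\cD(\La^e)$.

\begin{lem}\label{zeta}
There is a closed map of bimodules $\zeta:P_0\to\La$ of degree $2$ whose class
in $\rH^2\Hom_{\La^e}(P_0,\La)$ is not zero.
\end{lem}

\dem The tilting bundle $T\boxtimes T^\vee$ gives an equivalence between the
derived categories of $X\times X$ and of $\La^e$. For a line bundle $L$ on
$X$, it sends the sheaf $\Delta_*L$ on the diagonal to $\RHom(T,L\ot T)$. So the
group in the statement is
$\Ext^{2n}_{X\times X}(\Delta_*\omega^{-2},\Delta_*\cO)$. By Serre duality on
$X\times X$, its dual is $\Hom(\Delta_*\cO,\Delta_*\cO)=k$. \fin

We need one more bimodule, whose role is to make the final algebra local. Let
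$\chi_0,\dots,\chi_n:\La\to k$ be the characters of $\La$. Let $W$ be the
bimodule with basis $\xi_1,\dots,\xi_n$ and
$a\xi_ib=\chi_i(a)\chi_0(b)\xi_i$, and put $\xi=\sum_i\xi_i$. The map
$a\mapsto\xi a-a\xi$ from $\La$ to $W$ is surjective, and its kernel is the
local algebra
$$R=k\cdot1\oplus\mathfrak r.$$
Choose a bounded complex $P_1$ of finitely generated projective bimodules with
$$\Hom_\La(P_1,\La)\cong N\oplus W[-1]\quad\hbox{ in }\cD(\La^e).$$
To obtain it, take the derived dual of $N\oplus W[-1]$ as a complex of left
modules, and resolve it over $\La^e$. Biduality holds because $\La$ has finite
global dimension.

For $E\in\cI$ and $i=0,1$, we now set
$$\Theta_iE=\Gamma E\ot_\La P_i\ot_\La T,\qquad\Theta=\Theta_0\oplus\Theta_1.$$
We let $z_E$ be zero on $\Theta_1E$. On $\Theta_0E$ we let it be
$1\ot\zeta\ot1$ followed by the evaluation $\Gamma E\ot_\La T\to E$. This is a
natural cocycle. The tensor products above compute the derived ones, so
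$$\Theta_0E\cong\omega^{-2}\ot E\,[2-2n]\quad\hbox{ in }\cD(\cA).$$
As $2n-2=n+s$, condition (\ref{hyp}) holds and Theorem \ref{invisible} applies.

\subsection{Two compact objects}

Choose a bounded resolution $T\to\wT$ by sheaves with a left action of $\La$
that are injective in $\cA$. It exists because a sheaf with a $\La$-action
embeds in $\Hom_k(\La,I)$ for some injective $I$, and an $n$-th cosyzygy is
injective in $\cA$. Then $\La\to\End(\wT)$ is a quasi-isomorphism of D.G.
algebras, and $\La\to\Gamma\wT$ is a quasi-isomorphism of complexes of
bimodules.

Put $V_i=\Hom(\Theta_i\wT,\wT)$. This is a complex of $\La$-bimodules, with
$a\varphi b=a\circ\varphi\circ\Theta_i(b)$. There are quasi-isomorphisms of
complexes of bimodules
\begin{equation}\label{zigzag}
V_i=\Hom_\La(\Gamma\wT\ot_\La P_i,\Gamma\wT)\longrightarrow
\Hom_\La(P_i,\Gamma\wT)\longleftarrow\Hom_\La(P_i,\La).
\end{equation}
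For $i=0$, the central cocycles $z_{\wT}$ and $\zeta$ have the same image in
the middle term. Thus $V_0\cong M[s]$ and $V_1\cong N\oplus W[-1]$ in
$\cD(\La^e)$. Choose $h_0\in V_0^1$ with $\partial h_0=z_{\wT}$, and a cocycle
$h_1\in V_1^1$ representing $\xi\in W$. Define
$$G_0=(\wT,h_1)\in\cI_0,\qquad G_z=(\wT,h_0+h_1)\in\cI_z.$$

\begin{prop}\label{equiv}
There is a $k$-linear triangle equivalence $\cD(\End G_0)\cong\cD(\End G_z)$
that matches the free modules of rank one. It is induced by a chain of
quasi-equivalences between $s$-truncations.
\end{prop}

\dem The complexes $\wT$ and $\Theta\wT$ are perfect on $X$. So
$\Hom(\wT,-)$ and $\Hom(\Theta\wT,-)$ commute with direct sums in $\cI$, up to
quasi-isomorphism. Therefore $G_0$ and $G_z$ are compact.

Let $G$ be either of them. The functor $\Hom(G,-)$, with values in
$\cD(\End G)$, is exact and preserves coproducts. It sends $G$ to the free
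module, and it is fully faithful on the shifts of $G$. By the usual
d\'evissage \cite[4.2--4.3]{kel1}, it restricts to an equivalence between the
localizing subcategory generated by $G$ and $\cD(\End G)$, which comes from a
quasi-equivalence of D.G. categories.

Since $\rH^1V_0=0$, Theorem \ref{invisible}(b) gives $\Xi G_0\cong G_z$. An
equivalence preserves coproducts, so $\Xi$ matches the two localizing
subcategories. The last assertion follows from Theorem \ref{invisible}(a).
\fin

\subsection{Finite dimensional models}

Let $Y$ be a complex of $\La$-bimodules, and let $y\in Y^1$ be such that $dy$ is
central. We write $\La(Y,y)$ for the trivial extension $\La\ltimes Y$ with the
differential
$$d(a,v)=(0,\ dv+ya-ay),$$
and $R(Y,y)$ for its subalgebra $R\oplus Y$. A quasi-isomorphism $Y\to Y'$
sending $y$ to $y'$ induces a quasi-isomorphism $\La(Y,y)\to\La(Y',y')$. For
$x\in Y^0$, the map $(a,v)\mapsto(a,v+ax-xa)$ is an isomorphism
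$\La(Y,y)\to\La(Y,y+dx)$.

Let $Q=(Q^{-s}\to Q^{1-s}\to\cdots)$ be a finite resolution of $M[s]$ by finite
dimensional injective $\La$-bimodules. Choose a quasi-isomorphism of complexes
of bimodules $V_0\to Q$, and let $y\in Q^1$ be the image of $h_0$. We define
$$B=\tau_{\le0}R(Q,y),\qquad A=B\ltimes N,\qquad
A'=R\ltimes(N\oplus M[s]).$$
Here $B$ acts on $N$ through $R$, and $A'$ has zero differential. The algebras
$A$ and $A'$ are finite dimensional and lie in degrees $-s,\dots,0$.

\begin{lem}\label{models}
The D.G. algebra $\End G_z$ is quasi-isomorphic to $A$, and $\End G_0$ is
quasi-isomorphic to $A'$.
\end{lem}

\dem The quasi-isomorphism $\La\to\End(\wT)$ induces a quasi-isomorphism
$\La(V_0\oplus V_1,h_0+h_1)\to\End G_z$. By the two observations above, its
source is quasi-isomorphic to
$$\La(Q\oplus N\oplus W[-1],\ y+\xi).$$
Since $R$ commutes with $\xi$, this algebra contains $R(Q,y)\ltimes N$ as a
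D.G. subalgebra. The quotient is the complex $\La/R\to W$, which is acyclic.
Finally, $R(Q,y)$ has no cohomology in positive degrees, so the inclusion of
$B$ is a quasi-isomorphism.

For $G_0$, the same argument with $y=0$ leads to $R\ltimes(Q\oplus N)$, into
which $A'$ embeds quasi-isomorphically. \fin

We now describe $B$ by means of a cocycle. Put $J=\tau_{\le0}Q$, a complex
quasi-isomorphic to $M[s]$. For $a\in R$ the element $ay-ya$ is a cocycle of
$Q^1$, and $\rH^1Q=0$. So there is a linear map $\gamma:R\to Q^0$ with
$\gamma(1)=0$ and $d\gamma(a)=ay-ya$. The section $a\mapsto(a,\gamma(a))$
identifies $B$ with the complex $R\oplus J$, with the product
\begin{equation}\label{product}
\begin{gathered}
(a,v)(b,v')=\big(ab,\ av'+vb+c(a,b)\big),\\
c(a,b)=a\gamma(b)-\gamma(ab)+\gamma(a)b\ \in J^0.
\end{gathered}
\end{equation}
In particular $\mathfrak r\oplus J\oplus N$ is a nilpotent D.G. ideal of
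codimension one in $A$. Since $\rH^0J=0$, we also see that $\rH^*(A)=A'$ as
graded algebras.

\begin{lem}\label{nonzero}
The class of $c$ in $\HH^2(R,J)\cong\HH^{s+2}(R,M)$ is not zero.
\end{lem}

\dem Let $\delta$ be the Hochschild coboundary. We have $\delta\gamma=c$ and
$d\gamma=\delta y$. So, in the total Hochschild complex of $R$ with
coefficients in $Q$, the cocycle $c$ is cohomologous up to sign to the central
element $dy\in Q^2$. The class of $dy$ is the restriction of a class in
$\HH^2(\La,Q)$. By (\ref{zigzag}), this last class corresponds to the class of
$\zeta$ in $\HH^2(\La,\Hom_\La(P_0,\La))$.

For a projective bimodule $P$, adjunction gives
$\Ext^j_{\La^e}(\La,\Hom_\La(P,\La))=\Ext^j_{\La^e}(P,\La)$, which vanishes for
$j>0$. Hence
$$\HH^2(\La,\Hom_\La(P_0,\La))=\rH^2\Hom_{\La^e}(P_0,\La),$$
and the class of $\zeta$ is not zero, by Lemma \ref{zeta}.

It remains to see that the restriction $\HH^*(\La,M)\to\HH^*(R,M)$ is
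injective. The target is computed by the normalized complex
$\Hom_k(\mathfrak r^{\ot j},M)$. The source is computed by the subcomplex of
cochains that are linear on both sides and balanced over
$ke_0\oplus\dots\oplus ke_n$ (see \cite{cib}), and restriction is the inclusion
of this subcomplex. The formula
$$(\rho\varphi)(a_1,\dots,a_j)=\sum_{i_0,\dots,i_j}
e_{i_0}\,\varphi(e_{i_0}a_1e_{i_1},\dots,e_{i_{j-1}}a_je_{i_j})\,e_{i_j}$$
defines a retraction onto the subcomplex, and $\rho$ commutes with each term
of $\delta$. \fin

\section{$\Hoch^*$, $H^*$ and $\HC^*$ of the two coalgebras}

By (\ref{dual}), part 3 of Theorem \ref{main} will follow from the next result.

\begin{prop}\label{drop}
The following inequalities hold:
$$\begin{array}{rcll}
\dim\HH^j(A,A)&<&\dim\HH^j(A',A')&\hbox{ for } j=1,\,2,\\[2pt]
\dim\HH_j(A)&<&\dim\HH_j(A')&\hbox{ for } j=s+1,\,s+2,\,s+3,\\[2pt]
\dim\HC_j(A)&<&\dim\HC_j(A')&\hbox{ for } j=s+1,\,s+2.
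\end{array}$$
\end{prop}

We need two lemmas. The second one is a standard computation (compare
\cite{goo}).

\begin{lem}\label{semi}
Let $K$ be a complex that is finite dimensional in each degree. Suppose that
$K$ has a second grading, and that its differential is $\delta_0+\delta_1$,
where $\delta_i$ raises the second degree by $i$. Then
$\dim\rH^j(K)\le\dim\rH^j(K,\delta_0)$ for all $j$. If $\delta_1$ induces a
nonzero map $\rH^j(K,\delta_0)\to\rH^{j+1}(K,\delta_0)$, the inequality is strict
in degrees $j$ and $j+1$.
\end{lem}

\dem The filtration by the second degree is finite in each cohomological
degree. Its spectral sequence has first page $\rH^*(K,\delta_0)$, with
differential induced by $\delta_1$, and it converges to $\rH^*(K)$. \fin

The Hochschild complex and the cyclic bicomplex of a trivial extension
$B\ltimes N$ split according to the number of tensor factors taken from $N$. We
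mark by a superscript $(1)$ the summand with exactly one such factor.

\begin{lem}\label{one}
Let $B$ be any finite dimensional D.G. algebra in degrees $\le0$, and let $N$
be a finite dimensional D.G. bimodule concentrated in degree $0$. Then
\begin{align*}
\dim\HC_j^{(1)}(B\ltimes N)&=\dim\HH_j(B,N),\\
\dim\HH_j^{(1)}(B\ltimes N)&=\dim\HH_j(B,N)+\dim\HH_{j-1}(B,N).
\end{align*}
\end{lem}

\dem The part of $(B\oplus N)^{\ot(r+1)}$ with one factor from $N$ is the free
module generated by $N\ot B^{\ot r}$ over the cyclic group of order $r+1$. So,
in any characteristic, the rows of this summand of the cyclic bicomplex are
resolutions of the coinvariants. Its total complex is then quasi-isomorphic to
the complex of coinvariants.

The spaces $N\ot B^{\ot r}$ form a subcomplex of the Hochschild complex of
$B\ltimes N$. This subcomplex computes $\HH_*(B,N)$, and it maps isomorphically
onto the coinvariants. This proves the first formula, and it shows that
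$I:\HH^{(1)}_j\to\HC^{(1)}_j$ is surjective. Hence $S=0$ on this summand in
Connes' exact sequence \cite[2.2.1]{lod}, and the second formula follows. \fin

\noindent{\bf Proof of Proposition \ref{drop}: } Put $B_0=R\ltimes J$ and
$A_0=B_0\ltimes N$. The inclusion $A'\to A_0$ is a quasi-isomorphism, so we may
replace $A'$ by $A_0$.

The algebras $A$ and $A_0$ have the same underlying complex
$R\oplus J\oplus N$. By (\ref{product}), their products differ by $c$, extended
by zero when one of its arguments lies in $J\oplus N$. Give $J$ the second
degree $1$, and give $R\oplus N$ the second degree $0$. The differential of each
standard complex of $A$ then has the form $\delta_0+\delta_1$ of Lemma
\ref{semi}: the part $\delta_0$ is the differential for $A_0$, and $\delta_1$
consists of the terms involving $c$. The same holds for the Hochschild
complexes of $B$ and $B_0$ with coefficients in $J$ or in $N$.

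Let $\pi:A\to A$ be the projection onto $J$. It is a derivation of $A_0$ and it
commutes with $d$, so it is a $\delta_0$-cocycle of degree $1$ in the Hochschild
cochain complex. Moreover
$$(\delta_1\pi)(x,x')=\pm\big(c(\pi x,x')-\pi c(x,x')+c(x,\pi x')\big)
=\mp c(x,x').$$
The class of $c$ in $\HH^2(A_0,A_0)$ is not zero. Indeed, restricting cochains
to $R$ and projecting their values onto $J$ sends it to the class of Lemma
\ref{nonzero}. Lemma \ref{semi} now gives the first line of the proposition.

The same computation applies to the projection $B\to J$, regarded as a
$1$-cochain with values in $J$. It gives
$$\dim\HH^j(B,J)<\dim\HH^j(B_0,J)\qquad\hbox{for } j=1,\,2.$$
The algebra $B$ acts on $J$ through $R$, and $J$ is quasi-isomorphic to
$M[s]=N^*[s]$. Hence $\HH^j(B,J)\cong\HH_{j+s}(B,N)^*$, and likewise for $B_0$.
Therefore
$$\dim\HH_j(B,N)\le\dim\HH_j(B_0,N)$$
for all $j$, with strict inequality for $j=s+1$ and $j=s+2$.

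By Lemma \ref{one}, the second and third lines of the proposition hold for the
summands with one factor from $N$. For each of the other summands, Lemma
\ref{semi} gives a weak inequality in the same direction. We conclude by
adding these inequalities. \fin

\noindent{\bf Proof of Theorem \ref{main}: } Let $C=A^*$ and $D=(A')^*$. These
are finite dimensional coalgebras in degrees $0,\dots,s$. The remarks
following (\ref{product}) show that they are connected and that
$D=\rH^*(C)$.

Proposition \ref{equiv} and Lemma \ref{models} give a $k$-linear triangle
equivalence $F:\cD(A)\to\cD(A')$ with $FA\cong A'$, induced by
quasi-equivalences between $s$-truncations. It preserves cohomology, since
$$\rH^i(Y)=\Hom_{\cD(A)}(A,Y[i])\cong\Hom_{\cD(A')}(A',FY[i])=\rH^i(FY).$$
Part 3 follows from Proposition \ref{drop} and (\ref{dual}). \fin

\section{Equivalences not induced by cotensor products}

We return to the question of \cite{far}.

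\begin{coro}\label{nocotensor}
For the coalgebras of Theorem \ref{main}, the triangulated categories
$\cD^+(C)$ and $\cD^+(D)$ are equivalent, but no derived cotensor product with a
left bounded D.G. bicomodule is an equivalence between them. More generally,
no equivalence between them is induced by a D.G. functor between the D.G.
categories of closed (that is, homotopically injective) objects.
\end{coro}

The only point to check is that the perfect modules can be recognized inside
$\cD^+$.

\begin{lem}\label{perfect}
Let $A_1$ and $A_2$ be finite dimensional D.G. algebras in degrees $\le0$. Then
every triangle equivalence $F:\cD^+(A_1)\to\cD^+(A_2)$ restricts to an
equivalence between the categories of perfect modules.
\end{lem}

\dem An object $Y$ of $\cD^+$ has bounded cohomology if and only if, for every
$Y'\in\cD^+$, one has $\Hom(Y,Y'[i])=0$ for $i\ll0$. (To see that the condition
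is sufficient, take for $Y'$ the dual of the algebra.) So $F$ and $F^{-1}$
preserve boundedness.

Let $S$ be the quotient of $\rH^0(A_2)$ by its radical, and put $Y=FA_1$. For
every set $I$ we have
$$\Hom_S\big(\rH^{-i}(Y\ot^L_{A_2}S),S^{(I)}\big)=\Hom(Y,S^{(I)}[i])
\cong\rH^i(F^{-1}S)^{(I)},$$
because direct sums of copies of an object exist in $\cD^+$ and $F$ preserves
them. Hence the semisimple modules $\rH^{-i}(Y\ot^L_{A_2}S)$ are finitely
generated, and almost all of them vanish.

We claim that any $Y$ with cohomology bounded above and with
$\rH^*(Y\ot^L_{A_2}S)$ finite dimensional is perfect. If $Y\neq0$, let $\rH^jY$ be
its highest nonzero cohomology. Then $\rH^j(Y\ot^L_{A_2}S)$ is the quotient of
$\rH^jY$ by its radical, which is nonzero and finite dimensional. Lift a
projective cover of $\rH^jY$ to a map $P[-j]\to Y$, where $P$ is a direct
summand of a free $A_2$-module of finite rank. Passing to the cone removes the
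degree $j$ part of $\rH^*(Y\ot^L_{A_2}S)$ and leaves the other degrees
unchanged. The claim follows by induction on the dimension.

Thus $FA_1$ is perfect, and by symmetry so is $F^{-1}A_2$. \fin

\noindent{\bf Proof of Corollary \ref{nocotensor}: } A derived cotensor product
is induced by a D.G. functor between the categories of closed objects, namely
the cotensor product followed by the standard resolution of
\cite[Section 1]{far}. Suppose that some D.G. functor induces an equivalence.
By Lemma \ref{perfect}, it restricts to a quasi-equivalence between the D.G.
categories of perfect modules over $A$ and $A'$. Then $A$ and $A'$ have
isomorphic Hochschild homology \cite{kel2}, which contradicts Proposition
\ref{drop}. \fin

\rems
\begin{enumerate}
\item Theorem \ref{main} has no analogue for $s=0$. Suppose that two finite
dimensional coalgebras concentrated in degree $0$ have $k$-linearly equivalent
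categories $\cD^+$. By Lemma \ref{perfect} and \cite{ric1}, their dual algebras
are derived equivalent. The three theories then agree, by \cite{ric2,kel2}. We
make no assertion about infinite dimensional coalgebras concentrated in degree
$0$.

\item In terms of algebras, the equivalence of Theorem \ref{main} restricts to
perfect modules and to modules with finite dimensional cohomology, and it
preserves the standard $t$-structures. So the Hochschild and cyclic homology of
a D.G. category are not determined by its triangulated homotopy category, even
when the latter has finite dimensional graded spaces of morphisms and is
generated by one indecomposable object without self-extensions of positive
degree.

\item For $s=1$, the class of Lemma \ref{nonzero} in $\HH^3(R,M)$ is, up to
sign, the restriction to $R$ of the canonical class of $A$ in the sense of
Benson, Krause and Schwede \cite{bks}. The canonical class of $A'$ is zero. So
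the triangulated category $\cD(A)$, even together with the object $A$, does not
determine whether this first obstruction to formality vanishes.
\end{enumerate}

\end{document}
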